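# Finite Poincaré Generators, Anomalous Spin and the Drift of Charges in (2+1)-Dimensional QED

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

It is shown that the charged sectors of (2+1)-dimensional electrodynamics have a boost anomaly which no polynomial surface term cancels. Non-polynomial surface terms are found which give finite generators, the exact Poincaré algebra and a Poincaré-invariant anomalous spin. It is also shown that a bound charged system travels at most a distance of order $t/\ln t$ relative to its Coulomb far field, and that this rate is attained. The results hold for the full nonlinear classical equations.

---

The angular momentum of a planar system need not be quantized, and gauge theories with a Chern-Simons term are the standard examples [1]. Hagen found that a rotational anomaly survives in ordinary (2+1)-dimensional QED, which has no such term [2]. Park [3] traced it to a surface term in the improved (Belinfante) generators. That work gave the spin $s=-q\mu_{-\infty}/2\pi$ for a field of charge $q$, where $\mu_{-\infty}$ is the magnetic moment of the system in the remote past, and found a logarithmically divergent term in the time translation. It also argued that the improved generators obey the Poincaré algebra, and proposed a magnetic pairing of like charges.

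However, the energy integral of [3] diverges when the total charge $Q$ is not zero. Moreover, the generators were evaluated on the far field of a charge at rest, which a boost does not preserve. In (3+1) and higher dimensions, Poincaré generators are constructed from invariant fall-off conditions and surface terms [4], and for the Maxwell field these terms are quadratic [5]. In (2+1) dimensions later work has treated the asymptotic gauge charges [6] and the theory coupled to gravity [7], but I know of no construction of the flat-space generators for $Q\neq0$. The motion of the charges is also only partly understood. Harte, Taylor and Flanagan found, from the point-particle self-force at low velocity, that a kicked charge returns to rest [8]. The theorems on the nonlinear planar Maxwell-Lorentz system assume $Q=0$ [9].

In this Letter I prove three results. **(A)** The improved generators violate the Poincaré algebra, and the polynomial surface terms which suffice in higher dimensions cannot repair it. **(B)** Finite generators obeying the exact algebra nevertheless exist, for $1/r$ far fields with arbitrary angular profiles, and the spin formula of [3] extends to all of them. **(C)** The boost generator gives a sharp law for the motion of a bound charge, with no point-particle or low-velocity approximation. I work with classical fields and Poisson brackets, the level at which the surface terms of [3] arise.

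I use the model and conventions of [3],

$$
{\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}+(D_\mu\phi)^*D^\mu\phi-m^2\phi^*\phi , \tag{1}
$$

with signature $(+,-,-)$, $D_\mu=\partial_\mu+iqA_\mu$ and momentum $\pi=(D_0\phi)^*$. Maxwell's equations are

$$
\nabla\cdot{\bf E}=J^0=iq(\pi^*\phi^*-\pi\phi),\qquad \partial_tE^i=\epsilon_{ij}\partial_jB-J^i,\qquad \partial_tB=-\nabla\times{\bf E}. \tag{2}
$$

The symmetric conserved energy-momentum tensor has components

$$
\begin{aligned}
T^{00}&=\tfrac12({\bf E}^2+B^2)+T_m^{00},\qquad T^{0i}=\epsilon_{ij}E^jB-(\pi D_i\phi+{\rm c.c.}),\\
T^{ij}&=-E^iE^j+\tfrac12\delta^{ij}({\bf E}^2+B^2)+T^{ij}_m ,
\end{aligned} \tag{3}
$$

where the matter part obeys $T_m^{00}\ge0$.

Let me first fix a Poincaré-invariant class of solutions. Let ${\cal S}$ consist of the smooth solutions with $Q\ne0$ for which $\phi$ vanishes at $r=|{\bf x}|>r_0+|t|$, for some $r_0$, and

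$$
A_\mu=A_\mu^{(0)}+A_\mu^{(1)}+O(r^{-2}),\qquad \epsilon^{\mu\nu\rho}x_\mu\partial_\nu A^{(0)}_\rho=0 \tag{4}
$$

as $r\to\infty$ in every region $r\ge\lambda|t|$ with $\lambda>1$. Here $A^{(n)}$ is homogeneous of degree $-n$ in $x^\mu$, and each derivative of the remainder gains a power of $1/r$. Lorentz transformations preserve these conditions, and a translation leaves $A^{(0)}$ unchanged.

At fixed time, the second condition in (4) says that the leading electric field is radial. A gauge transformation with parameter $r\Lambda_0(\theta)+\Lambda_1(\theta)$ at large $r$ removes the radial part of ${\bf A}^{(0)}$ and makes the angular part of the $1/r$ term independent of $\theta$. The Cauchy data then take the form

$$
{\bf E}=\frac{e(\theta)}{r}\,\hat{\bf r}+\frac{{\bf e}_1(\theta)}{r^2}+O(r^{-3}),\qquad
{\bf A}=b(\theta)\,\hat{\boldsymbol\theta}+\frac1r\Big[\frac{\Phi}{2\pi}\hat{\boldsymbol\theta}+\psi(\theta)\,\hat{\bf r}\Big]+O(r^{-2}). \tag{5}
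$$

I write $e_1=\hat{\bf r}\cdot{\bf e}_1$, a prime for $d/d\theta$, and $\oint$ for $\int_0^{2\pi}d\theta$. Thus $Q=\oint e$ and $B=b/r+O(r^{-2})$. The flux through the disc $r<R$ is $R\oint b+\Phi+O(1/R)$, so $\Phi$ is gauge invariant. In the gauge $A_0=0$ the form (5) is preserved, with

$$
\dot e=\dot b=\dot\Phi=0,\qquad \dot e_1=b',\qquad\dot\psi=-e . \tag{6}
$$

The far fields of [3] are the special case $e=Q/2\pi$, $b=0$, $\Phi=\mu_{-\infty}$.

[Conversely, all smooth data (5) with $Q\neq0$, compactly supported matter and Gauss' law evolve into an element of ${\cal S}$. Smooth compactly supported data for (1) have global solutions [10]. By finite propagation speed this suffices, since one can cut off (5) at any large radius and add there the matter which Gauss' law requires. Away from the matter, $F_{\mu\nu}$ obeys the free wave equation. For $r\ge\lambda|t|$, Poisson's formula involves only data at distances comparable to $r$, so it preserves the homogeneous expansion. The leading part of the one-form ${}^*F$ is closed and scale invariant, so its contraction with $x^\mu$ is constant. This propagates the second condition in (4).]

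Now consider the improved generators on the disc $r<R$,

$$
P_R^\mu=\int_{r<R}d^2x\,T^{0\mu},\qquad M_R^{\mu\nu}=\int_{r<R}d^2x\,(x^\mu T^{0\nu}-x^\nu T^{0\mu}).
$$

With a fixed unit of length, (5) gives

$$
P^\mu_R=\kappa^\mu\ln R+P^\mu_f+O(R^{-1}),\qquad
M_R^{\mu\nu}=\ell^{\mu\nu}R+\kappa^{\mu\nu}\ln R+M_f^{\mu\nu}+O(R^{-1}). \tag{7}
$$

I call the $R$-independent term of such an expansion its finite part. From (3) and (5),

$$
T^{0r},\;T^{\theta r}=O(r^{-3}),\qquad T^{rr}=\frac{b^2-e^2}{2r^2}+O(r^{-3}) \tag{8}
$$

in orthonormal components. The flux of each generator through $r=R$ is therefore $O(1/R)$, and every coefficient in (7) is conserved.

The coefficients of $\ln R$ have a further property: *$\kappa^\mu$ and $\kappa^{\mu\nu}$ transform exactly as a momentum and an angular momentum.* To see this, fix a Killing vector $\xi$ and integrate the conserved current $T^{\mu\nu}\xi_\nu$ over the discs of radius $R$ of two inertial frames. The difference is the flux through a band joining the two rims,

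$$
x^\mu=\sigma c^\mu+R\,n^\mu(\sigma,\theta),\qquad 0\le\sigma\le1 .
$$

Here $c^\mu$ is the displacement of the origin, and $n^\mu(\sigma,\cdot)$ is the unit circle of a Lorentz frame which interpolates between the two. The band lies where (4) holds, so Taylor expansion gives the flux

$$
c_1R+c_0+O(R^{-1}), \tag{9}
$$

with $c_0,c_1$ determined by the field strengths of $A^{(0)}$ and $A^{(1)}$. There is no logarithm in (9), which proves the claim.

Explicitly,

$$
\kappa^0=\tfrac12\oint(e^2+b^2),\qquad \boldsymbol\kappa=-\oint e\,b\,\hat{\boldsymbol\theta}. \tag{10}
$$

For any unit vector ${\bf n}$ one has $|{\bf n}\cdot\boldsymbol\kappa|\le\frac12\oint(e^2+b^2)|{\bf n}\cdot\hat{\boldsymbol\theta}|<\kappa^0$, because $e$ does not vanish identically. So $\kappa^\mu$ is timelike. In its rest frame the Schwarz inequality gives

$$
\sqrt{\kappa^\mu\kappa_\mu}\;\ge\;k\equiv\frac{Q^2}{4\pi}, \tag{11}
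$$

with equality only for the Coulomb field $e=Q/2\pi$, $b=0$. In that case the term $k\ln R$ in the energy generates the phase rotation $-iq(Q/2\pi)\ln R\;\phi$, which is the time-translation anomaly of [3].

In the rest frame of $\kappa^\mu$, moving the spatial origin by ${\bf c}$ changes $\kappa^{0i}$ by $c^i\kappa^0$. Hence every solution in ${\cal S}$ has frames in which

$$
\kappa^i=0,\qquad\kappa^{0i}=0 . \tag{12}
$$

I call them *central frames*. They are unique up to a time translation and a rotation.

Next consider the finite parts under a boost of infinitesimal velocity ${\bf v}$. At $t=0$, conservation of $T^{\mu\nu}$ gives

$$
\delta T^{00}=v^jT^{0j}+\partial_j({\bf v}\cdot{\bf x}\,T^{j0}),\qquad
\delta T^{0i}=v^iT^{00}+\partial_j({\bf v}\cdot{\bf x}\,T^{ji}).
$$

With $v_r={\bf v}\cdot\hat{\bf r}$, it follows from (8) that

$$
\delta P_f^0={\bf v}\cdot{\bf P}_f,\qquad
\delta P^i_f=v^iP_f^0+\tfrac12\oint v_r\,\hat r^i\,(b^2-e^2). \tag{13}
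$$

The last term violates the Poincaré algebra. It is a planar form of von Laue's stress integral [11], and it is present even for the far fields of [3], where it equals $-v^iQ^2/8\pi$.

Outside the matter, the same boost gives $\delta E^i=-\epsilon_{ij}\partial_j({\bf v}\cdot{\bf x}\,B)$ and $\delta B=\nabla\times({\bf v}\cdot{\bf x}\,{\bf E})$, so that

$$
\delta e=-(v_rb)',\qquad\delta b=-(v_re)'. \tag{14}
$$

The usual remedy for (13) is to restrict $e$ and $b$ by linear conditions, such as parity conditions, and to add a quadratic surface term. [On dimensional grounds, a surface term in $P^\mu$ which is quadratic in $F_{\mu\nu}$ and contains no length scale involves only $e$ and $b$.] This cannot work here.

**(A)** *Let $V$ be any linear space of pairs $(e,b)$ which contains the Coulomb field and is invariant under (14). There is no polynomial $\Sigma^\mu(e,b)$ on $V$, local or non-local in $\theta$, such that $P_f^\mu+\Sigma^\mu$ transforms as a vector for all charged data with $(e,b)\in V$.*

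Suppose that there were one. Contracting (13) with $v^i$ would give

$$
v^i\,\delta\Sigma^i={\bf v}^2\,\Sigma^0-\tfrac12\oint v_r^2\,(b^2-e^2) \tag{15}
$$

whenever $Q\neq0$. Both sides are polynomial in ${\bf v}$ and $(e,b)$. So (15) holds also for $Q=0$, and for complex values of all the arguments. By (14), the boosts of $(1,0)$ show that $V$ contains $(0,\cos\theta)$ and $(0,\sin\theta)$. One may therefore take

$$
e=0,\qquad b=\exp(-i\theta),\qquad {\bf v}=(1,i),
$$

for which $v_r=\exp(i\theta)$ and ${\bf v}^2=0$. Then (14) gives $\delta e=\delta b=0$, so the left side of (15) vanishes. The right side equals $-\pi$. This contradiction proves (A).

The central frames depend on the far field non-polynomially, through $\kappa^\mu/\sqrt{\kappa^\nu\kappa_\nu}$, and so they escape (A). In a central frame define

$$
P^0=P_f^0-\tfrac12\oint b^2,\qquad P^i=P^i_f,\qquad
M^{12}=M_f^{12}+\oint b\,e_1,\qquad M^{0i}=M^{0i}_f , \tag{16}
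$$

and define $P^\mu,M^{\mu\nu}$ in all other frames by the tensor transformation law. The two added terms are rotation invariant, and they are conserved by (6). Hence the result does not depend on which central frame is used. From now on $\Phi$ denotes the value in a central frame, which by (6) is a Poincaré invariant.

**(B)** *The quantities (16) are finite, conserved and gauge invariant on ${\cal S}$, and in every frame they differ from the improved integrals only by surface terms. For each real $\Phi$ there is a finite, closed, invariant two-form $\Omega$ for which they generate the Poincaré transformations and obey the Poincaré algebra without extension. This form equals the canonical one whenever one of its two arguments has compact support, and it is degenerate only along gauge transformations. In a central frame,*

$$
M^{12}=M^{12}_c-\frac{Q\,\Phi}{2\pi}, \tag{17}
$$

*where $M_c^{12}$ is the finite part of the canonical angular momentum.*

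The first sentence follows from (9) and the definition. For the rest, let ${\cal D}$ be the set of data (5) with $Q\ne0$ and the given $\Phi$ which obey Gauss' law and (12). On ${\cal D}$ define

$$
\Theta(\delta)=\text{finite part of}\int_{r<R}d^2x\,\big(-{\bf E}\cdot\delta{\bf A}+\pi\,\delta\phi+\pi^*\delta\phi^*\big). \tag{18}
$$

[Subtractions in the symplectic structure have been used in other settings [12].] A function $G$ generates the variation $\delta_G$ if $d\Theta(\delta_G,\delta)=-\delta G$ for all $\delta$. I first treat the two transformations which preserve ${\cal D}$.

For the time translation in the gauge $A_0=0$, the variation of $P_R^0$ gives Hamilton's equations in the bulk. The only boundary term comes from $B^2/2$, and it equals

$$
\oint R\,B\,\delta A_\theta=\oint b\,\delta b+O(R^{-1}).
$$

The added term in (16) cancels it, so $P^0$ generates the time evolution.

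For the rotation, note that $\Theta$ is invariant under the geometric rotation $-{\cal L}_\xi$, where $\xi=\partial_\theta$ and ${\cal L}_\xi$ is the Lie derivative. Its generator is therefore $M_c^{12}=\Theta(-{\cal L}_\xi)$. Gauss' law gives

$$
{\bf E}\cdot{\cal L}_\xi{\bf A}=-({\bf x}\cdot{\bf E})B-J^0\,{\bf x}\times{\bf A}+\nabla\cdot\big[{\bf E}\,({\bf x}\times{\bf A})\big].
$$

The first two terms combine with $-(\pi\partial_\theta\phi+{\rm c.c.})$ into $\epsilon_{ij}x^iT^{0j}$. The last one contributes

$$
\oint R^2E_rA_\theta=R\oint e\,b+\frac{Q\Phi}{2\pi}+\oint b\,e_1+O(R^{-1}).
$$

Taking finite parts proves (17). Since $Q$ generates $\delta\phi=-iq\phi$, the function $M^{12}$ generates the geometric rotation together with a phase,

$$
\delta\phi=-\partial_\theta\phi+i\,\frac{q\Phi}{2\pi}\,\phi . \tag{19}
$$

The remaining transformations move the central frame, and I include them by the method of symplectic induction [13]. Let ${\cal G}$ be the universal cover of the connected Poincaré group. Let ${\cal H}\cong{\bf R}^2$ be its subgroup of time translations and rotations, acting on ${\cal D}$ by the two flows just found. Up to gauge, every solution with flux $\Phi$ is $g\cdot z$ with $g\in{\cal G}$ and $z\in{\cal D}$. The phase space is thus ${\cal G}\times{\cal D}$ with $(g,z)$ and $(gh,h^{-1}z)$ identified for $h\in{\cal H}$.

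Let $G(\xi)$ be linear in the Killing vector $\xi$, with the values $-P^0,P^i,M^{12},M^{0i}$ at $z$ for $\xi=\partial_t,\partial_i,\partial_\theta,x^i\partial_t+t\partial_i$. Define $\Omega=d[\Theta+G(g^{-1}dg)]$. On tangent vectors $(\xi,\delta)$, where $\xi=g^{-1}\delta g$ and $\delta$ is the variation of $z$, this is

$$
\Omega\big((\xi,\delta),(\xi',\delta')\big)=d\Theta(\delta,\delta')+\delta G(\xi')-\delta'G(\xi)-G([\xi,\xi']), \tag{20}
$$

with the Lie bracket of ${\cal G}$.

The identified directions are $(\eta,-\delta_\eta)$, with $\eta$ in the Lie algebra of ${\cal H}$. Insert such a vector as the first argument of (20). The first and third terms cancel because $G(\eta)$ generates $\delta_\eta$. The second and fourth cancel because (16) is conserved and rotation covariant, which means $\delta_\eta G(\xi')=-G([\eta,\xi'])$. So the closed form $\Omega$ is well defined on the phase space.

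Left multiplication by ${\cal G}$ leaves $\Theta+G(g^{-1}dg)$ invariant. Its generator is therefore the value of this one-form on the transformation, namely $\hat G(\xi)=G(g^{-1}\xi g)$. These are precisely the components of (16) in the laboratory frame. Varying $g$ gives

$$
\{\hat G(\xi),\hat G(\xi')\}=\delta_{\xi'}\hat G(\xi)=\hat G([\xi,\xi']),
$$

which is the Poincaré algebra.

Now let $\delta_c$ be a compactly supported variation which respects Gauss' law. It changes no surface term, so by the usual calculation $\delta_cG(\xi)$ is the canonical product of $\delta_c$ with the Poincaré variation $\delta_\xi$. By (20), $\Omega((0,\delta_c),(\xi,\delta))$ is then the canonical product of $\delta_c$ with the total variation $\Delta=\delta+\delta_\xi$, as claimed.

Suppose this product vanishes for all $\delta_c$. An arbitrary $\delta_c{\bf A}$ gives $\Delta{\bf E}=0$. The choice $\delta_cE^i=\epsilon_{ij}\partial_jf$ gives $\Delta B=0$, so a gauge transformation makes $\Delta{\bf A}=0$. Any $(\delta_c\phi,\delta_c\pi)$ with $\delta_cQ=0$ can be completed by a compactly supported $\delta_c{\bf E}$, so what remains of $\Delta$ is a constant phase rotation. This completes the proof of (B).

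By (17) and (19), each quantum of $\phi$ carries the anomalous spin $s=-q\Phi/2\pi$, which can take any real value. This reduces to the result of [3] for the far fields used there. It now holds for moving charges and arbitrary profiles $e,b$, it is the same for all observers, and it is read off from the fields at one time.

The algebra alone does not make this spin unique. One may add any function of $Q$ and $\Phi$ to $M^{12}$ in (16) and change the phase in (19) accordingly, and the same proof gives the Poincaré algebra again. [The boost generators in a general frame then acquire a term of the type known for anyons [14].] The choice (16) is the one for which, with a Coulomb far field, $M^{12}$ equals the convergent integral of $\epsilon_{ij}x^iT^{0j}$.

Finally, I turn to the motion of the charges and to the pairs proposed in [3]. Take a Coulomb far field, so that equality holds in (11), and work in a central frame. The argument applies to (1) and to any other matter with the following properties: Maxwell's equations hold, the total $T^{\mu\nu}$ is symmetric and conserved, $T_m^{00}\ge0$, and the matter lies in $r\le r_0+t$.

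For $t\geq0$ choose any point ${\bf X}(t)$ with $|{\bf X}|\le r_0+t$. Put ${\bf y}={\bf x}-{\bf X}$, and let $Q(y)$ be the charge within distance $y$ of ${\bf X}$. Define a charge radius $a(t)$ by

$$
\int_0^RQ(y)^2\,\frac{dy}{y}=Q^2\ln\frac Ra ,
$$

where $R$ is any radius about ${\bf X}$ which encloses the matter. Note that $a\le R$. Split the field as

$$
\bar{\bf E}=\frac{Q(y)\,{\bf y}}{2\pi y^2},\qquad \tilde{\bf E}={\bf E}-\bar{\bf E},\qquad w=\tfrac12(\tilde{\bf E}^2+B^2).
$$

By Gauss' law, $\bar{\bf E}\cdot\tilde{\bf E}$ integrates to zero on every circle about ${\bf X}$. The energy of $\bar{\bf E}$ in $y<R$ is $k\ln(R/a)$. Comparing with (7) as $R\to\infty$ gives

$$
W\equiv W_{\rm em}+\int d^2x\,T_m^{00}=P^0+k\ln a,\qquad W_{\rm em}\equiv\int d^2x\,w . \tag{21}
$$

Below, $C$ denotes constants independent of $t$, and $\ln_+a=\max(\ln a,0)$.

**(C)** *For every such solution and all large $t$,*

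$$
\frac{|{\bf X}|^2}{t^2}\le C\,\frac{1+\ln_+a}{\ln t}. \tag{22}
$$

*Thus a charge which keeps a nonzero speed must spread as a power of $t$. If the matter stays bound, in the sense that*

$$
\int d^2x\,(1+y)\big(T_m^{00}+|J^0|+|{\bf J}|\big)\le C\qquad\text{for all }t\ge0, \tag{23}
$$

*then $W_{\rm em}$ is bounded and*

$$
{\bf X}(t)=\frac{4\pi}{Q^2}\,\frac{t}{\ln t}\,\big[{\bf P}-{\bf P}_{\rm rad}(t)+o(1)\big],\qquad |{\bf P}_{\rm rad}|\le W_{\rm em}+o(1), \tag{24}
$$

*where ${\bf P}$ is the momentum (16) and ${\bf P}_{\rm rad}=t^{-1}\int_{y<3t}d^2x\,{\bf y}\,w$.*

The proof uses the conservation of the boost generator on the disc $r<3t$, during the times $0\le\tau\le t$. By (4), the field in $r\ge\lambda\tau$ is the static Coulomb field ${\bf E}_C=Q\hat{\bf r}/2\pi r$ up to $O(r^{-2})$. The Coulomb field carries no energy and no net momentum through the rim, and the corrections to $T^{\mu\nu}$ there are $O(t^{-3})$. So throughout this interval the disc contains the energy $k\ln t+O(1)$ and the momentum ${\bf P}+O(1/t)$.

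The first moment $\int{\bf x}\,T^{00}$ over the disc is initially $O(1)$ by (12). Its rate of change is the momentum in the disc, up to a flux $O(1/t)$. At time $t$, therefore,

$$
\int_{r<3t}d^2x\;{\bf y}\,T^{00}=t\,{\bf P}-k\,{\bf X}\ln t+O(1+|{\bf X}|).
$$

Recentering the disc at ${\bf X}$ changes a region of area $O(t|{\bf X}|)$, on which the integrand is $O(1/t)$. On the recentered disc the term ${\bf y}\,\bar{\bf E}^2$ drops out by symmetry. Hence

$$
k\,{\bf X}\ln t=t\,{\bf P}-\int_{y<3t}d^2x\;{\bf y}\,\big(w+T_m^{00}+\bar{\bf E}\cdot\tilde{\bf E}\big)+O(1+|{\bf X}|). \tag{25}
$$

The first two terms of the integral are together bounded by $3tW$. By the Schwarz inequality the third is bounded by $6t\,[kW\ln(3t/a)]^{1/2}$. By (21), the non-negative numbers $W$ and $k\ln(3t/a)$ add up to $P^0+k\ln3t$, so each is $O(\ln t)$. The right side of (25) is therefore at most $Ct\,[(1+W)\ln t]^{1/2}$ in magnitude. With (21), this proves (22).

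Now assume (23). Then $|Q(y)-Q|\le C/(1+y)$, so $a$ is bounded above and $W$ is bounded by (21). Also $y|\bar{\bf E}|\le C$, so the Schwarz inequality makes the whole integral in (25) $O(t)$. This gives

$$
|{\bf X}|=O(t/\ln t).
$$

The term with $T_m^{00}$ is $O(1)$ by (23). For any $\lambda>1$, the fields $\tilde{\bf E}$ and $B$ are $O((1+|{\bf X}|)/r^2)$ in $r\ge\lambda t$, so the integral of $w$ over that region tends to zero. In the rest of the plane $y\le\lambda t+o(t)$. Letting $\lambda\to1$ gives the bound on ${\bf P}_{\rm rad}$.

It remains to show that the term with $\bar{\bf E}\cdot\tilde{\bf E}$ is $o(t)$. Divided by $t$, it equals

$$
\frac1{2\pi}\int_{z<3}d^2z\;Q(tz)\,\hat{\bf z}\,(\hat{\bf z}\cdot{\bf E}_t),\qquad {\bf E}_t({\bf z})=t\,\tilde{\bf E}(t,{\bf X}+t{\bf z}).
$$

The fields ${\bf E}_t$ are bounded in $L^2$, and $Q(tz)\to Q$ boundedly. So it is enough to prove that ${\bf E}_t\to0$ against every smooth compactly supported test field ${\bf u}_1$. Since ${\bf X}/t\to0$, one may for this purpose rescale about the origin and replace $\bar{\bf E}$ by ${\bf E}_C$.

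Let $({\bf u},\chi)(\sigma,{\bf z})$ solve $\partial_\sigma u^i=\epsilon_{ij}\partial_j\chi$ and $\partial_\sigma\chi=-\nabla\times{\bf u}$, with the value $({\bf u}_1,0)$ at $\sigma=1$. It is smooth and compactly supported for $0\le\sigma\le1$. Evaluate it at $(\tau/t,{\bf x}/t)$ and define

$$
I(\tau)=\frac1t\int d^2x\,\big[{\bf u}\cdot({\bf E}-{\bf E}_C)+\chi B\big].
$$

The goal is $I(t)\to0$. The fall-off of the data gives $I(0)=O(\ln t/t)$, and (2) gives $dI/d\tau=-t^{-1}\int{\bf u}\cdot{\bf J}$. By (23), both $\int r|{\bf J}|$ and the dipole moment ${\bf d}=\int{\bf x}J^0$ are $o(t)$, uniformly for $\tau\le t$. Since $\int{\bf J}=\dot{\bf d}$,

$$
I(t)=-\frac1t\int_0^td\tau\;{\bf u}(\tau/t,{\bf 0})\cdot\dot{\bf d}(\tau)+o(1).
$$

An integration by parts shows that this tends to zero, and (C) is proved.

I do not claim that the classical field (1) itself has solutions obeying (23). The condition holds by construction for a rigid charge, and this example shows that the rate in (24) is attained. Let $J^0=\rho(y)$ and ${\bf J}=\rho(y)\dot{\bf X}$, with $\rho$ smooth, compactly supported and of total charge $Q\neq0$. Let the particle have mass $m_0$ and relativistic momentum ${\bf p}$, driven by the Lorentz force integrated over $\rho$. Start it at the origin with momentum ${\bf p}_0$, in the field ${\bf E}=\bar{\bf E}$, $B=0$. Then ${\bf P}={\bf p}_0$. [The variables $(\tilde{\bf E},B,{\bf p})$ have a finite conserved energy, so global existence follows by the usual contraction argument, as in [15].]

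Take $T_m^{00}=(m_0^2+{\bf p}^2)^{1/2}\delta^2({\bf y})$ and $T_m^{0i}=p^i\delta^2({\bf y})$. Energy and momentum balance as before. The only change in the proof is that the work done at ${\bf x}$ is deposited at ${\bf X}$. This adds

$$
-\int_0^td\tau\int d^2x\;{\bf y}\,\rho\;\dot{\bf X}\cdot(\bar{\bf E}+\tilde{\bf E})
$$

to the right side of (25). The $\bar{\bf E}$ part equals $-k{\bf X}/2$ and joins the error term. Since $a$ is constant, (21) gives

$$
\tfrac12m_0\dot{\bf X}^2+W_{\rm em}\le\frac{{\bf p}_0^2}{2m_0}.
$$

The $\tilde{\bf E}$ part grows at a rate at most $\|y\rho\|\,|\dot{\bf X}|\sqrt{2W_{\rm em}}$, where $\|\cdot\|$ is the $L^2$ norm. By the last inequality this rate is at most $\|y\rho\|\,{\bf p}_0^2/(2m_0^{3/2})$. The rest of the proof is unchanged, and it gives

$$
\limsup_{t\to\infty}\Big|\frac{Q^2}{4\pi}\,\frac{\ln t}{t}\,{\bf X}(t)-{\bf p}_0\Big|\;\le\;\frac{{\bf p}_0^2}{2m_0}\Big(1+\frac{\|y\rho\|}{\sqrt{m_0}}\Big). \tag{26}
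$$

For small nonzero ${\bf p}_0$ the right side is less than $|{\bf p}_0|$. Then $|{\bf X}|$ lies between two positive multiples of $t/\ln t$ at late times. The charge escapes to infinity while its mean velocity tends to zero.

The $\ln R$ term of [3] thus acts as an inertial mass $k\ln t$, like the logarithmic mass of a superfluid vortex [16]. Equations (24) and (26) establish the effect found in [8] for the mean velocity in the nonlinear theory. A neutral rigid particle behaves differently, since its uniformly moving solitons are stable [9].

For the pairing proposal of [3], (C) means that an isolated classical pair of charge $2q$ with a Coulomb far field cannot sustain a current relative to that field, whatever force binds it. Its time-averaged current $[{\bf d}(t)-{\bf d}(0)]/t$ is $O(1/\ln t)$. A neutral sample has $Q=0$ and is not covered, so this does not decide whether such a sample superconducts.

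To summarize, the logarithmic divergence of a charged solution selects a rest frame and a center. These give finite Poincaré generators where polynomial surface terms fail, make the anomalous spin an invariant, and govern the motion of bound charges. I close with two comments. First, (C) is consistent with Lorentz invariance, because a boost moves the far field together with the charge, whereas no localized disturbance changes $\kappa^\mu$. The far field plays a similar role in the charged sectors of (3+1)-dimensional QED [17], but there its energy is finite. Second, I have not constructed the generators as operators, nor shown that the instantaneous velocity tends to zero or that ${\bf P}_{\rm rad}$ has a limit. These questions are left open.

**References**

[1] S. Deser, R. Jackiw, and S. Templeton, Ann. Phys. (N.Y.) **140**, 372 (1982); F. Wilczek, Phys. Rev. Lett. **48**, 1144 (1982); C. R. Hagen, Ann. Phys. (N.Y.) **157**, 342 (1984).

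[2] C. R. Hagen, Phys. Rev. Lett. **58**, 1074 (1987); Phys. Rev. **D36**, 3773 (1987).

[3] M.-I. Park, "(2+1)-Dimensional QED, Anomalous Surface-Term Contributions and Superconductivity", hep-th/9805033 (1998).

[4] T. Regge and C. Teitelboim, Ann. Phys. (N.Y.) **88**, 286 (1974).

[5] M. Henneaux and C. Troessaert, JHEP **05**, 137 (2018), arXiv:1803.10194; arXiv:1903.04437 (2019).

[6] E. Esmaeili, arXiv:1902.02769 (2019); K. Shimizu and S. Sugishita, arXiv:2503.20173 (2025).

[7] G. Barnich, P.-H. Lambert, and P. Mao, Class. Quantum Grav. **32**, 245001 (2015).

[8] A. I. Harte, P. Taylor, and É. É. Flanagan, arXiv:1708.07813 (2017); "Foundations of the self-force problem in arbitrary dimensions", arXiv:1804.03702 (2018).

[9] A. Komech and E. Kopylova, arXiv:2312.15294; E. Kopylova, arXiv:2609.25391 (2026).

[10] V. Moncrief, J. Math. Phys. **21**, 2291 (1980).

[11] M. von Laue, Ann. Phys. (Leipzig) **35**, 524 (1911).

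[12] G. Compère and F. Dehouck, arXiv:1106.4045 (2011); L. Freidel, F. Hopfmüller, and A. Riello, JHEP **10**, 126 (2019), arXiv:1904.04384.

[13] D. Kazhdan, B. Kostant, and S. Sternberg, Commun. Pure Appl. Math. **31**, 481 (1978); V. Guillemin and S. Sternberg, *Symplectic Techniques in Physics* (Cambridge University Press, Cambridge, 1984).

[14] J. F. Schonfeld, Nucl. Phys. **B185**, 157 (1981); R. Jackiw and V. P. Nair, Phys. Rev. **D43**, 1933 (1991).

[15] A. Komech and H. Spohn, Commun. Partial Diff. Eq. **25**, 559 (2000).

[16] V. N. Popov, Sov. Phys. JETP **37**, 341 (1973); J.-M. Duan, Phys. Rev. **B49**, 12381 (1994).

[17] J. Fröhlich, G. Morchio, and F. Strocchi, Phys. Lett. **B89**, 61 (1979); D. Buchholz, Phys. Lett. **B174**, 331 (1986).
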